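# Factorisation through universal envelopes: exact criteria and complexity gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neumann showed that the factorisation problem for the universal envelope of a function has a continuous solution if the function is uniformly envelopable. He also showed that all functions into a space are uniformly envelopable exactly when the space is Noetherian. We give a strictly weaker condition that is necessary and sufficient for a continuous solution. All functions into a space satisfy it exactly when the space has no infinite discrete subspace. When the condition fails, there is not even a Borel solution. We prove a similar gap theorem for uniform envelopability, and determine the exact complexity of both problems for Borel functions between Polish spaces. Finally, for locally compact spaces, we remove the uniform envelopability hypothesis from Neumann's general composition theorem.

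## 1. The problem and previous results

A *space* is a $\mathrm{qcb}_0$-space with an admissible representation. Products, subspaces and function spaces are formed in this cartesian closed category. We write $\le$ for the specialisation order, $\Sigma$ for Sierpiński space, $\mathcal O(X)=\Sigma^X$, and $\mathcal N=\mathbb N^{\mathbb N}$. A space is *injective* if it is a retract of some $\mathcal O(A)$.

Let $f:X\to Y$ be any function. An *envelope* of $f$ consists of an injective space $L$ and continuous maps $F:X\to L$ and $\xi:Y\to L$ with $F\le\xi f$. Let $M$ be injective and let $\varphi:Y\to M$ be continuous. A *factorisation* of $\varphi$ is a continuous $\Phi:L\to M$ such that
$$\Phi\xi\le\varphi,\qquad \Phi F\ge G\ \text{ for every continuous } G\le\varphi f .$$
If $\varphi f$ is continuous, this forces $\Phi F=\varphi f$.

The envelope is *universal* if every $\varphi$ has a factorisation. Every function has a universal envelope [N1, Theorem 4.8]. Fix one; by Lemma 6 the choice does not matter. There are two computational problems.

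* $\mathrm{Ex}(f,M)$: given $\varphi\in M^Y$ such that $\varphi f$ is continuous, find a factorisation. This is the factorisation problem posed in [N2, abstract and Proposition 1.1].
* $\mathrm{Opt}(f,M)$: given any $\varphi\in M^Y$, find a factorisation.

A problem is *continuous* if it has a continuous realiser, or equivalently is computable relative to an oracle. The function $f$ is *uniformly envelopable* if $\mathrm{Opt}(f,M)$ is continuous for all $M$. By Lemma 6, this agrees with [N2, Definition 1.3].

Put $f^\circ(V)=\operatorname{int}f^{-1}(V)$. An open set $V$ is *robust at* $x$ if $x\in f^\circ(V)$. The best previous results I know of are the following, due to Neumann [N2].

* **(N-a)** $f$ is uniformly envelopable if and only if $f^\circ:\mathcal O(Y)\to\mathcal O(X)$ is Scott continuous (Theorem 1.4 and Lemma 2.11). This is a sufficient condition for all $\mathrm{Ex}(f,M)$ to be continuous.
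* **(N-b)** All functions into $Y$ are uniformly envelopable if and only if $Y$ is Noetherian. All functions on $X$ are uniformly envelopable if and only if $X$ has no infinite compact subset (Theorems 3.1 and 3.3).
* **(N-c)** The composite of the primary co-envelopes of $f$ and $g$ is principal if $f$ is open, or if $g$ is uniformly envelopable and $(gf)^\circ=f^\circ g^\circ$ (Theorem 5.3). Section 8 recalls the definitions.

There is also a particular computable instance with no computable factorisation [N1, Example 4.32].

## 2. New results

We compare problems by continuous Weihrauch reducibility. Thus $P\preceq Q$ means that there are continuous partial maps $H,K$ such that $w\mapsto H(w,R(K(w)))$ realises $P$ whenever $R$ realises $Q$. We write $\equiv$ for the induced equivalence. We use two standard problems (see [KMP, CMV]).

* $\mathrm{UC}$: given a tree on $\mathbb N$ with exactly one infinite path, find that path.
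* $\mathrm{EWF}$: given a sequence of trees on $\mathbb N$, enumerate the indices of the well-founded ones.

Let $\tau_f=\{V\in\mathcal O(Y): f^{-1}(V)\text{ is open}\}$. Consider the following condition.

> **(I)** If $V,V_0,V_1,\ldots\in\tau_f$ and every point of $V$ has a neighbourhood contained in all but finitely many $V_n$, then $V\cap\bigcap_nV_n\in\tau_f$.

**Theorem 1 (exact criterion).** For any function $f:X\to Y$ between spaces, the following are equivalent.

1. $f$ satisfies (I).
2. $\mathrm{Ex}(f,\Sigma)$ is continuous.
3. $\mathrm{Ex}(f,M)$ is continuous for every injective $M$.
4. $\mathrm{Ex}(f,\mathcal O(\mathcal N))$ has a Borel realiser.

If they fail, then $\mathrm{UC}\preceq\mathrm{Ex}(f,\mathcal O(\mathcal N))$. If in addition $X,Y$ are Polish and $f$ is Borel, then $\mathrm{Ex}(f,\mathcal O(\mathcal N))\equiv\mathrm{UC}$.

Condition (I) is strictly weaker than uniform envelopability. Take $f(x)=x^{-1}\sin(1/x)$ on $\mathbb R$, with $f(0)=0$. Then $\tau_f$ consists of $\mathbb R$ and the open sets omitting $0$, so (I) holds. But $\mathbb R$ is robust at $0$ and no interval $(-n,n)$ is, so $f^\circ$ is not Scott continuous.

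**Theorem 2 (gap for uniform envelopability).** Suppose $f:X\to Y$ is not uniformly envelopable.

1. $\mathrm{EWF}\preceq\mathrm{Opt}(f,\mathcal O(\mathcal N))$, with equivalence if $X,Y$ are Polish and $f$ is Borel.
2. For every sufficiently strong oracle $q$, some $q$-computable $\varphi:Y\to\mathcal O(\mathcal N)$ has no factorisation with a name hyperarithmetic in $q$.
3. For every function $h:\mathcal N\to\mathcal N$, there is a subspace $A\subseteq\mathcal N$ with $h\preceq\mathrm{Opt}(f,\mathcal O(A))$.

The fractional part $x\mapsto x-\lfloor x\rfloor$ already lies on the hard side of both theorems. It violates (I) with $V=(-1,1)$ and $V_n=V\setminus\{1-\frac1{n+2}\}$.

For the next theorem, consider the following property of $X$.

> **(D)** Whenever $x_n\to x$ and $U\ni x$ is open, some $u\in U$ satisfies $u\le x_n$ for infinitely many $n$.

**Theorem 3 (all pairs of spaces).** Let $X,Y$ be spaces.

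1. Every $f:X\to Y$ satisfies the conditions of Theorem 1 if and only if $X$ satisfies (D) or $Y$ has no infinite discrete subspace.
2. Every $f:X\to Y$ is uniformly envelopable if and only if $X$ has no infinite compact subset or $Y$ is Noetherian.

Since Cantor space fails (D), **the factorisation problem is continuously solvable for all functions into $Y$ exactly when $Y$ has no infinite discrete subspace.** Such spaces are studied in [GP].

Both classes in part 1 are strictly larger than those in (N-b). The lower reals are not Noetherian, but have no two-point discrete subspace. Every countably based continuous domain satisfies (D): choose $u\in U$ way below $x$. This includes the infinite compact space $\mathcal O(\mathbb N)$.

For continuous-lattice targets, the two cases of (N-a) refine to three. Say that $T\subseteq Y$ *controls $f$ at $x$* if every open set containing $T$ is robust at $x$. Call $f$ *compactly controlled* if, for every $x$ and every neighbourhood $N$ of $x$, some compact subset of $f(N)$ controls $f$ at $x$. Define *$\sigma$-compactly controlled* in the same way.

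**Theorem 4 (trichotomy).** Let $f$ be a Borel function between Polish spaces. Let $M$ be a countably based continuous lattice with at least two elements.

1. If $f$ is compactly controlled, then $\mathrm{Opt}(f,M)$ is continuous. This case is equivalent to uniform envelopability.
2. If $f$ is $\sigma$-compactly but not compactly controlled, then $\mathrm{Opt}(f,M)$ has a realiser of Baire class 2 and none of Baire class 1.
3. Otherwise $\mathrm{Opt}(f,M)$ has no Borel realiser, and robustness at some single point is $\mathbf\Pi^1_1$-complete.

Examples of the three cases are the sign function, the fractional part, and any Borel function $\mathbb R\to\mathbb R$ mapping every nonempty open interval onto the irrationals.

**Theorem 5 (composition).** Let $Y,Z$ be countably based and locally compact. Let $f:X\to Y$ and $g:Y\to Z$ be any functions with $(gf)^\circ=f^\circ g^\circ$. Then the composite of their primary co-envelopes is principal. Neither local compactness assumption can be dropped, even for countable Polish spaces and continuous $f$.

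Open maps $f$ satisfy this identity [N2, Theorem 2.14]. So for these spaces Theorem 5 contains both cases of (N-c).

## 3. Preliminaries

We use standard facts about admissible representations [Sch]. Spaces are sequential and hereditarily Lindelöf. A function between spaces is continuous if and only if it has a continuous realiser. The space $\mathcal O(X)$ carries the Scott topology, and $\mathcal O(A)^Y\cong\mathcal O(Y\times A)$. Open subsets of a Polish space are named by enumerations of basic open sets.

Let $\mathbb N_\infty$ be the one-point compactification of $\mathbb N$. The product $\mathbb N_\infty\times Y$ carries the ordinary product topology. Hence $V_n\to V$ in $\mathcal O(Y)$ if and only if each point of $V$ has a neighbourhood contained in almost all $V_n$. In that case the sets
$$V^{(m)}=V\cap\bigcap_{n\ge m}V_n$$
are open and increase to $V$.

We also use the following published results.

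* **(T1)** Every coanalytic subset of a zero-dimensional Polish space is a continuous preimage of the set of well-founded trees. Let $|T|$ be the rank of a tree, with $|T|=\infty$ if $T$ is ill-founded. Then $|T|\le|T'|$ if and only if some map $T\to T'$ preserves strict extension, so this relation is analytic [K, 2.9 and 27.1].
* **(T2)** Finding a set that separates two disjoint subsets of $\mathbb N$, given analytic codes for them, is equivalent to $\mathrm{UC}$ [KMP, Theorem 3.11]. Also, $\mathrm{UC}$ has no Borel realiser, because for every $q$ the $\Pi^0_1(q)$ singletons are Turing cofinal in $\Delta^1_1(q)$ [Sa, II.4].
* **(T3)** (Kechris–Louveau–Woodin [K, 21.22].) Let $P,Q$ be disjoint subsets of a Polish space, with $P$ analytic. If no $F_\sigma$ set contains $P$ and misses $Q$, there is a Cantor set $C\subseteq P\cup Q$ in which $C\cap Q$ is countable and dense.
* **(T4)** (Hurewicz [K, §§27, 33].) If $D$ is a countable dense subset of a Cantor set $C$, the compact subsets of $D$ form a $\mathbf\Pi^1_1$-complete subset of the hyperspace of $C$.
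* **(T5)** (Hofmann–Mislove [G, II-1.20].) A Scott-open filter of open sets of a sober space is the open neighbourhood filter of a compact set.

Let $P_M(\varphi)$ be the greatest continuous map below $\varphi f$. For $M=\mathcal O(A)$, identify $\varphi$ with an open set $W\subseteq Y\times A$. Then
$$P_M(W)=\operatorname{int}\,(f\times\mathrm{id}_A)^{-1}(W).$$
In particular $P_\Sigma=f^\circ$. If $M$ is a retract of $M'$, with section $s$ and retraction $r$, then
$$P_M(\varphi)=r\circ P_{M'}(s\varphi).\tag{1}$$
Indeed, the right side is below $\varphi f$, and any continuous $G\le\varphi f$ satisfies $sG\le P_{M'}(s\varphi)$.

**Lemma 6.** A factorisation of $\varphi$ continuously determines $P_M(\varphi)$. Conversely, there is a continuous map sending each pair $(\varphi,P_M(\varphi))$ to a factorisation of $\varphi$.

*Proof.* A factorisation satisfies $\Phi F\le\Phi\xi f\le\varphi f$, so $\Phi F=P_M(\varphi)$.

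For the converse, let $E=\{(\varphi,G)\in M^Y\times M^X:G\le\varphi f\}$. The space $M^E$ is injective and is ordered pointwise. Define continuous maps $\varphi':Y\to M^E$ and $G':X\to M^E$ by
$$\varphi'(y)(\varphi,G)=\varphi(y),\qquad G'(x)(\varphi,G)=G(x).$$
Then $G'\le\varphi' f$. By universality, fix a continuous $\Psi:L\to M^E$ with $\Psi\xi\le\varphi'$ and $\Psi F\ge G'$. The map $(\varphi,G)\mapsto\Psi(\cdot)(\varphi,G)$ is continuous. Its value is a factorisation of $\varphi$ when $G=P_M(\varphi)$. ∎

We may therefore replace $\mathrm{Opt}(f,M)$ by the function $P_M$, and $\mathrm{Ex}(f,M)$ by its restriction $\varphi\mapsto\varphi f$. This preserves the $\preceq$-degree and the Baire classes of realisers. It also shows that a continuous realiser yields a continuous single-valued choice of factorisation.

Both of our lower bounds use the next construction.

**Lemma 7.** Fix $V_n\to V$ in $\mathcal O(Y)$. For closed sets $Z_n\subseteq A$, the set
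$$W(Z)=\{(y,a): y\in V\text{ and, for all }n,\ a\in Z_n\Rightarrow y\in V_n\}$$
is open. It depends continuously on $(A\setminus Z_n)_n\in\mathcal O(A)^{\mathbb N}$.

*Proof.* We have
$$W(Z)=\bigcup_m\Big[(V^{(m)}\times A)\cap\bigcap_{n<m}\big((V_n\times A)\cup(Y\times(A\setminus Z_n))\big)\Big].$$
Countable union and finite intersection are continuous operations on open sets. ∎

For a finite string $s$, let $[s]\subseteq\mathcal N$ be its cylinder. For a tree $T$, let $[T]$ be its set of infinite paths. Juxtaposition of strings denotes concatenation.

## 4. Theorems 1 and 2: criteria and lower bounds

### Theorem 1

**(1)⇒(2).** Suppose $V_n\to V$ with all these sets in $\tau_f$. Applying (I) to the tails shows that each $f^{-1}(V^{(m)})$ is open. These sets cover $f^{-1}(V)$, and $f^{-1}(V^{(m)})\subseteq f^{-1}(V_n)$ for $n\ge m$. Thus $f^{-1}(V_n)\to f^{-1}(V)$. So $f^{-1}:\tau_f\to\mathcal O(X)$ is sequentially continuous, as required.

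**(2)⇒(3).** By equation (1), it suffices to treat $M=\mathcal O(A)$. If an open $W\subseteq Y\times A$ has open preimage, then each section $W^a=\{y:(y,a)\in W\}$ lies in $\tau_f$. Hence $(W,a)\mapsto f^{-1}(W^a)$ is continuous. Currying shows that $W\mapsto(f\times\mathrm{id})^{-1}(W)$ is continuous on such $W$.

**(3)⇒(4)** is immediate.

It remains to reduce $\mathrm{UC}$ to $\mathrm{Ex}(f,\mathcal O(\mathcal N))$ when (I) fails. By (T2), this also proves (4)⇒(1).

Let $V_n\to V$ violate (I). The set $f^{-1}(V\cap\bigcap_nV_n)$ is not open, so some sequence outside it converges to a point $x$ inside it. Each of the open sets $f^{-1}(V)$ and $f^{-1}(V_n)$ contains almost all terms of that sequence. Passing to subsequences of both sequences, we obtain
$$x_n\to x,\qquad f(x)\in V\cap\bigcap_nV_n,\qquad f(x_n)\notin V_n\ \text{ for all }n.\tag{2}$$

Given a tree $T$ with unique path $\beta$, define the closed sets
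$$Z_n=\{\,i0^n1b:\ i\in\mathbb N,\ b\in[T],\ b(i)=n\,\}\subseteq\mathcal N .$$
Their complements can be enumerated from $T$. By Lemma 7, we continuously obtain a name of $W(Z)$. Let $O=(f\times\mathrm{id})^{-1}(W(Z))$.

The only point of $[i]$ lying in any $Z_n$ is $c_i=i0^{\beta(i)}1\beta$, and it lies only in $Z_{\beta(i)}$. Hence
$$O\cap(X\times[i])=\big(f^{-1}(V)\times[i]\big)\setminus\big((X\setminus f^{-1}(V_{\beta(i)}))\times\{c_i\}\big).$$
So $O$ is open, and $W(Z)$ is a valid instance of $\mathrm{Ex}$. By (2), $O$ contains $(x,i0^\omega)$ and omits $(x_{\beta(i)},c_i)$.

A solution supplies a name of $O$. Put $x_\infty=x$ and pull $O$ back along the continuous map $(n,a)\mapsto(x_n,a)$ on $\mathbb N_\infty\times\mathcal N$. The pullback is an open set containing $(\infty,i0^\omega)$. By searching its name we find, for each $i$, a number $m(i)$ such that
$$(x_n,a)\in O\quad\text{for all } n\ge m(i)\text{ and } a\in[i0^{m(i)}].$$
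Since $(x_{\beta(i)},c_i)\notin O$, we have $\beta(i)<m(i)$.

Thus $\beta$ is the unique path through the subtree of $T$ bounded by $m$. By König's lemma it is computable from $T$ and $m$: to find its first $k$ entries, wait for a level $\ge k$ at which all nodes agree on them. This is the required reduction.

### Theorem 2

By (N-a), $f^\circ$ fails to preserve some directed union. Since $Y$ is hereditarily Lindelöf, there are a point $x$ and open sets satisfying
$$V_0\subseteq V_1\subseteq\cdots,\qquad V=\bigcup_nV_n\text{ is robust at }x,\qquad\text{no }V_n\text{ is robust at }x.\tag{3}$$
In particular $V_n\to V$.

Fix any $C\subseteq\mathcal N$ and put
$$A=\mathcal N\setminus\{i0^n1b: i,n\in\mathbb N,\ b\notin C\}.$$
Given trees $(T_i)_i$, let $Z_n=A\cap\{i0^n1b:i\in\mathbb N,\ b\in[T_i]\}$. Let $O=P_{\mathcal O(A)}(W(Z))$. We claim that
$$(x,i0^\omega)\in O\iff[T_i]\cap C=\varnothing.\tag{4}$$

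If $[T_i]\cap C=\varnothing$, then no $Z_n$ meets $[i]$. Hence $f^\circ(V)\times(A\cap[i])\subseteq O$.

Now suppose $b\in[T_i]\cap C$. The points $a_n=i0^n1b$ converge to $i0^\omega$ in $A$, and the section of $W(Z)$ at $a_n$ is $V_n$. If $(x,i0^\omega)\in O$, then $(x,a_n)\in O$ for some $n$. The section of $O$ at $a_n$ is then an open neighbourhood of $x$ inside $f^{-1}(V_n)$. This contradicts (3) and proves (4).

So one use of $\mathrm{Opt}(f,\mathcal O(A))$ lets us enumerate $\{i:[T_i]\cap C=\varnothing\}$. Taking $C=\mathcal N$ gives the lower bound in part 1.

For part 2, let $q$ compute the continuous maps in this reduction. Take a $q$-computable sequence of trees whose set of well-founded indices is $\Pi^1_1(q)$-complete. The resulting $\varphi$ is $q$-computable. Any name of a factorisation, together with $q$, enumerates that set. So the name is not hyperarithmetic in $q$.

For part 3, take $C=\{jmz: j,m\in\mathbb N,\ z\in\mathcal N,\ h(z)(j)\ne m\}$. Given $z$, let $T_{\langle j,m\rangle}$ be the tree of prefixes of $jmz$. Then (4) lets us enumerate the graph of $h(z)$, and so compute $h(z)$.

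## 5. Theorems 1 and 2: upper bounds

Let $X,Y$ be Polish and let $f$ be Borel. Fix a base $(B_k)_k$ of $X\times\mathcal N$. For a name $w$ of an open set $W\subseteq Y\times\mathcal N$, put
$$O_w=(f\times\mathrm{id})^{-1}(W),\qquad I_w=\{k:B_k\subseteq O_w\}.$$
The relation $z\in O_w$ is Borel in $(w,z)$. Hence $k\in I_w$ is coanalytic in $(w,k)$. By (T1), there are trees $T_{w,k}$, continuous in $w$, that are well-founded exactly when $k\in I_w$.

An enumeration of $I_w$ names $\operatorname{int}O_w$. This proves $\mathrm{Opt}(f,\mathcal O(\mathcal N))\preceq\mathrm{EWF}$.

For $\mathrm{Ex}$ we use a uniform version of the argument for the first level of Louveau's separation theorem [Lo]. Define
$$S_w=\big\{k:\exists z\in O_w\cap B_k\ \ \forall j\ \big(z\in B_j\Rightarrow|T_{w,k}|\le|T_{w,j}|\big)\big\}.$$
By (T1), the relation $k\in S_w$ is analytic in $(w,k)$.

Suppose $O_w$ is open. Then every $z\in O_w$ lies in some $B_j$ with $T_{w,j}$ well-founded. It follows that $S_w\subseteq I_w$. Choosing such a $j$ of least rank also shows that $z\in B_j$ for some $j\in S_w$.

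Analytic codes for the disjoint sets $S_w$ and $\mathbb N\setminus I_w$ depend continuously on $w$. By (T2), one use of $\mathrm{UC}$ yields a set $D$ with $S_w\subseteq D\subseteq I_w$. Then $O_w=\bigcup_{k\in D}B_k$, which gives a name of $O_w$. This completes the proofs of Theorems 1 and 2. ∎

## 6. Proof of Theorem 3

**Part 1.** Suppose some $f:X\to Y$ violates (I), with witnesses as in (2). We show that both alternatives fail.

Each $u\in f^{-1}(V)$ lies in almost all of the open sets $f^{-1}(V_n)$. Since $f^{-1}(V_n)$ omits $x_n$, we have $u\le x_n$ for only finitely many $n$. So $X$ fails (D).

Next, $V\cap\bigcap_nV_n$ is not in $\tau_f$, so it differs from every $V\cap\bigcap_{n<m}V_n$. We choose points $y_k\in V$ and indices $n_0<n_1<\cdots$ such that
$$y_k\in V_{n_j}\iff j\ne k.$$
At stage $k$, take $m$ larger than all earlier $n_j$, and large enough that $V^{(m)}$ contains all earlier $y_j$. Then choose $y_k\in V\cap\bigcap_{n<m}V_n$ and $n_k\ge m$ with $y_k\notin V_{n_k}$.

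The set $V\cap\bigcap_{j\ne k}V_{n_j}$ is open, because $V_{n_j}\to V$. It contains $y_k$ and no other $y_j$. So $\{y_k:k\in\mathbb N\}$ is an infinite discrete subspace.

Conversely, suppose $x_n\to x\in U$ violates (D) and $Y$ has an infinite discrete subspace. For $u\in U$, the set $e(u)=\{n:u\le x_n\}$ is finite. After deleting finitely many terms, we may assume $e(x)=\varnothing$.

Choose distinct points $y_*$ and $y_e$ of the discrete subspace, where $e$ ranges over the finite subsets of $\mathbb N$. Choose open sets $O_e\ni y_e$ containing none of the other chosen points. Define $f(u)=y_{e(u)}$ on $U$, and $f=y_*$ elsewhere. Put
$$V=\bigcup_eO_e,\qquad V_n=\bigcup_{e\not\ni n}O_e.$$
Each $O_e$ lies in almost all $V_n$, so $V_n\to V$. The sets $f^{-1}(V)=U$ and $f^{-1}(V_n)=U\setminus{\downarrow}x_n$ are open. Their intersection contains $x$ and no $x_n$, so it is not open. Hence (I) fails.

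**Part 2.** Sufficiency is (N-b). For necessity, suppose that $Y$ is not Noetherian and that a compact subset of $X$ contains distinct points $x_n$.

We first show that some subsequence converges. Suppose not, and let $E_m=\bigcup_{n\ge m}{\downarrow}x_n$. Consider a sequence $z_k\to z$ with $z_k\le x_{n_k}$ and $n_k\ge m$. Open sets are upper sets, so $x_{n_k}\to z$. By our assumption, $(n_k)$ must then have a constant subsequence, and so $z\in E_m$. Thus each $E_m$ is sequentially closed, hence closed. Compactness gives a point in all the $E_m$. It lies below infinitely many $x_n$, and those terms converge to it. This is a contradiction.

So assume $x_n\to x$. Choose open sets $V_0\subsetneq V_1\subsetneq\cdots$ in $Y$ and points $y_n\in V_{n+1}\setminus V_n$. Put $f(x_n)=y_n$, and $f=y_0$ elsewhere. Then $\bigcup_nV_n$ is robust at $x$ and no $V_n$ is. By (N-a), $f$ is not uniformly envelopable. ∎

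## 7. Proof of Theorem 4

The space $\Sigma$ is a retract of $M$, and $M$ is a retract of $\Sigma^{\mathbb N}$. The map $P_{\Sigma^{\mathbb N}}$ applies $f^\circ$ in each coordinate. By equation (1) and Lemma 6, it suffices to study realisers of $f^\circ$.

Let $R_x$ be the set of names of open sets robust at $x$. It is coanalytic. A Borel realiser of $f^\circ$ makes each $R_x$ Borel, and a realiser of Baire class 1 makes each $R_x$ an $F_\sigma$ set.

**Step 1: consequences of control.** Let $(N_m)$ be a neighbourhood base at $x$, and suppose $T_m\subseteq f(N_m)$ controls $f$ at $x$. Then $V$ is robust at $x$ if and only if it contains some $T_m$.

If the $T_m$ are compact, robustness at $x$ is Scott open. Thus compact control implies that $f^\circ$ is Scott continuous. If the $T_m$ are $\sigma$-compact, then $R_x$ is $\mathbf\Sigma^0_3$.

Conversely, suppose $f^\circ$ is Scott continuous. By (T5), the robust sets at $x$ are the open neighbourhoods of a compact set $T$. For each neighbourhood $N$ of $x$ and each $y\notin f(N)$, the set $Y\setminus\{y\}$ is robust. So $T\subseteq f(N)$, and $f$ is compactly controlled. This proves part 1.

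**Step 2: excluding Baire class 1.** If $f$ is not compactly controlled, choose $x$ and $V_n$ as in (3). The map $z\mapsto\bigcup_{z(n)=1}V_n$ on $2^{\mathbb N}$ has a continuous realiser. Its value is robust at $x$ exactly when $z$ has infinitely many ones. Hence $R_x$ is not $F_\sigma$.

By Step 1, $\sigma$-compact control implies that no $R_x$ is $\mathbf\Pi^1_1$-complete. To finish, we assume that no $R_x$ is $\mathbf\Pi^1_1$-complete, and deduce both $\sigma$-compact control and a realiser of Baire class 2.

**Step 3: local separation.** Embed $Y$ in a compact metric space $K$. Let $B\subseteq X$ be open, let $x\in B$, and let $a\in K\setminus f(B)$. We claim that there are open sets $N\ni x$ and $O\ni a$, and a $\sigma$-compact set $T$, with
$$f(N)\cap O\subseteq T\subseteq f(B).\tag{5}$$

Suppose not. Let $N_m\subseteq B$ be an open neighbourhood base at $x$. Let $O_m$ be the open ball of radius $2^{-m}$ about $a$. No $F_\sigma$ set separates the analytic set $f(N_m)\cap O_m$ from $O_m\setminus f(B)$, since its intersection with $O_m$ would satisfy (5).

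By (T3), there are Cantor sets $C_m\subseteq O_m$ such that $D_m=C_m\setminus f(B)$ is countable and dense in $C_m$, and $C_m\setminus D_m\subseteq f(N_m)$. By (T4), there are continuous maps $\kappa_m$ from trees to compact subsets of $C_m$ such that $\kappa_m(S)\subseteq D_m$ exactly when $S$ is well-founded.

Since $C_m\subseteq O_m$, the set
$$\kappa(S)=\{a\}\cup\bigcup_m\kappa_m(S)$$
is compact and depends continuously on $S$. If $S$ is well-founded, $\kappa(S)$ misses $f(B)$. Otherwise it meets every $f(N_m)$. So $Y\setminus\kappa(S)$ is robust at $x$ exactly when $S$ is well-founded. This makes $R_x$ $\mathbf\Pi^1_1$-complete, a contradiction.

**Step 4: a formula for $f^\circ$.** Fix a countable base of $X$. For each basic $B$, cover $B\times(K\setminus f(B))$ by countably many boxes $N\times O$ as in (5). Let $T_B\subseteq f(B)$ be the union of the associated sets $T$. It is $\sigma$-compact.

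Let $\Gamma_B$ be the closure in $X\times K$ of
$$\{(u,f(u)):u\in B,\ f(u)\notin T_B\}.$$
This closure misses all the chosen boxes. So for $x\in B$, the section $\Gamma_B(x)$ is a compact subset of $f(B)$. By construction, $f(x)\in T_B\cup\Gamma_B(x)$.

For open $V\subseteq Y$, put $H_B(V)=\{x\in B:\Gamma_B(x)\subseteq V\}$. This set is open because $\Gamma_B$ is closed and $K$ is compact. The map $H_B$ is Scott continuous because the sections are compact. We have
$$f^\circ(V)=\bigcup\{H_B(V): B\text{ basic},\ T_B\subseteq V\}.\tag{6}$$
Indeed, each set on the right is open and is mapped into $V$. Conversely, $f(B)\subseteq V$ implies both $T_B\subseteq V$ and $H_B(V)=B$.

By (6), the $\sigma$-compact set $T_B\cup\Gamma_B(x)\subseteq f(B)$ controls $f$ at $x\in B$. So $f$ is $\sigma$-compactly controlled.

Each condition $T_B\subseteq V$ is $G_\delta$ in a name of $V$. The sequence of their truth values is therefore a function of Baire class 2. From that sequence and the name of $V$, formula (6) continuously produces a name of $f^\circ(V)$. ∎

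## 8. Proof of Theorem 5

We recall the construction in [N2, §5]. For $g:Y\to Z$, let
$$L_g=\{(U,V)\in\mathcal O(Y)\times\mathcal O(Z):g(U)\subseteq V\}.$$
Let $p_g:L_g\to\mathcal O(Y)$ be the greatest continuous map with $p_g(U,V)\subseteq g^\circ(V)$. Then $r_g(U,V)=(p_g(U,V),V)$ is a retraction lying above the identity. Its range $\mathfrak A_g$ is the *least advice bundle*. The *primary co-envelope* $E_g:\mathfrak A_g\to\mathcal O(Y)$ is the first projection.

Let $\Lambda:\mathfrak A_g\to\mathfrak A_f$ be the greatest continuous map whose second coordinate is $E_g$. The *composite* of the primary co-envelopes is $E_f\Lambda$. It is *principal* if it equals the greatest continuous map $H:\mathfrak A_g\to\mathcal O(X)$ with $H(U,V)\subseteq(gf)^\circ(V)$.

We always have $E_f\Lambda(U,V)\subseteq f^{-1}(U)$, and hence $E_f\Lambda\le H$. The composite is principal if and only if
$$H(U,V)\subseteq f^{-1}(U)\quad\text{for all }(U,V)\in\mathfrak A_g.\tag{7}$$
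Necessity follows from the preceding inclusion. For sufficiency, argue as in [N2, Theorem 5.3]: by (7), the map $(U,V)\mapsto r_f(H(U,V),U)$ is well defined and continuous, so it lies below $\Lambda$.

**An explicit formula for the least advice bundle.** Local compactness means that every point has a base of compact neighbourhoods. For open sets, write $U'\ll U$ if a compact set lies between $U'$ and $U$. On $L_g$ define
$$q(U,V)=\bigcup_{U'\ll U,\ V'\ll V}\operatorname{int}g^{-1}\big(V'\cup{\uparrow}g(U')\big).$$

**Lemma 8.** If $y\notin q(U,V)$, then $(U,V)$ is the union of an increasing sequence $(U_m,W_m)$ in $L_g$ with $y\notin g^\circ(W_m)$ for all $m$. Consequently $p_g=q$.

*Proof.* Choose increasing sequences $U_n\ll U$ and $V_n\ll V$ with unions $U$ and $V$. Since $Y$ is first countable and $y\notin q(U,V)$, there are $y_n\to y$ with
$$z_n:=g(y_n)\notin V_n\cup{\uparrow}g(U_n).$$
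The closed set ${\downarrow}z_n$ misses both $V_n$ and $g(U_n)$. Put
$$W_m=V\setminus\bigcup_{n\ge m}{\downarrow}z_n.$$
Each $V_k$ meets only finitely many of the removed sets, so $W_m$ is open. It contains $V_m\cup g(U_m)$. Hence the pairs $(U_m,W_m)$ lie in $L_g$ and increase to $(U,V)$. Also $W_m$ omits $g(y_n)$ for $n\ge m$, so $y\notin g^\circ(W_m)$.

Continuity of $p_g$ now gives $p_g\le q$. Conversely, the conditions $U'\ll U$ and $V'\ll V$ are open in $(U,V)$, so $q$ is continuous. Since $q(U,V)\subseteq g^\circ(V)$, we get $q\le p_g$. ∎

**Verification of (7).** Let $(U,V)\in\mathfrak A_g$, so that $U=q(U,V)$. Let $x\in H(U,V)$, and suppose $f(x)\notin U$. Apply Lemma 8 with $y=f(x)$. Since $Hr_g$ is continuous, for some $m$ we have
$$x\in H(r_g(U_m,W_m))\subseteq(gf)^\circ(W_m)=f^\circ(g^\circ(W_m)).$$
Thus $f(x)\in g^\circ(W_m)$, a contradiction. So the composite is principal.

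**Both hypotheses are needed.** Let $K=(\mathbb N\times\mathbb N_\infty)\cup\{*\}$ be the one-point compactification of $\mathbb N\times\mathbb N_\infty$. Its subspace $J=(\mathbb N\times\mathbb N)\cup\{*\}$ is Polish and not locally compact. Let $\gamma:K\to J$ fix $J$ and send each $(n,\infty)$ to $*$. This map is continuous at every point of $J$. Put $D_{n,m}=\{(n,k):m\le k<\infty\}$, a clopen subset of $J$.

*Dropping local compactness of $Z$.* Take $Y=K$, $Z=J$ and $g=\gamma$. Let $f$ send a one-point space $X$ to $*$. Continuity of $g$ at $*$ gives $(gf)^\circ=f^\circ g^\circ$. For $(U,J)=r_g(\varnothing,J)$ we have $H(U,J)=X$, since $gf$ is continuous.

For fixed $n$, the pairs $(\varnothing,J\setminus D_{n,m})$ increase to $(\varnothing,J)$. None of their second coordinates is robust at $(n,\infty)$. Hence $(n,\infty)\notin U$ for every $n$. Since $U$ is open, $*\notin U$, and (7) fails.

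*Dropping local compactness of $Y$.* Take $X=J$ and $Y=K\sqcup J'$, where $J'$ is a copy of $J$. Let $Z$ be the set $J$ with the discrete topology. Let $f$ be the inclusion into $K$. Let $g$ be $\gamma$ on $K$ and the identity on $J'$. Both $(gf)^\circ(V)$ and $f^\circ g^\circ(V)$ equal the interior of $V$ in $J$.

The map $(U,V)\mapsto U\cap J'$, regarded as a map into $\mathcal O(X)$, is continuous with values inside this interior. So it lies below $H$. Hence $H(U,Z)=X$ for $(U,Z)=r_g(J',Z)$.

For fixed $n$, the pairs $(J'\setminus D_{n,m},\,Z\setminus D_{n,m})$ increase to $(J',Z)$. Again none of their second coordinates is robust at $(n,\infty)$. As before, the point $*$ of $K$ is not in $U$, and (7) fails. ∎

## References

* [CMV] V. Cipriani, A. Marcone, M. Valenti, *The Weihrauch lattice at the level of $\mathbf\Pi^1_1$-$\mathsf{CA}_0$: the Cantor–Bendixson theorem*, arXiv:2210.15556.
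* [G] G. Gierz, K. H. Hofmann, K. Keimel, J. D. Lawson, M. Mislove, D. S. Scott, *Continuous Lattices and Domains*, Cambridge University Press, 2003.
* [GP] J. Goubault-Larrecq, M. Pouzet, *A few characterizations of topological spaces with no infinite discrete subspace*, arXiv:1712.08739.
* [K] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
* [KMP] T. Kihara, A. Marcone, A. Pauly, *Searching for an analogue of $\mathrm{ATR}_0$ in the Weihrauch lattice*, J. Symbolic Logic 85 (2020); arXiv:1812.01549.
* [Lo] A. Louveau, *A separation theorem for $\Sigma^1_1$ sets*, Trans. Amer. Math. Soc. 260 (1980).
* [N1] E. Neumann, *Universal Envelopes of Discontinuous Functions*, PhD thesis, Aston University, 2019.
* [N2] E. Neumann, *Uniform Envelopes*, Log. Methods Comput. Sci. 18(3) (2022), 8:1–8:34; arXiv:2103.16156.
* [Sa] G. E. Sacks, *Higher Recursion Theory*, Springer, 1990.
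* [Sch] M. Schröder, *Extended admissibility*, Theoret. Comput. Sci. 284 (2002).
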